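\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bfi{\mathbf{i}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fP{\mathfrak{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\latvol}{latvol}

\begin{document}

\title[Slope stability and toric quotients]{Slope stability and toric quotients:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

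\begin{abstract}
Let $Y$ be a generic GIT quotient of a polarized toric variety $(X,L)$ by a subtorus. A theorem of Clarke and Tipler asserts that their pullback functors preserve slope stability, for some ample class on $Y$, exactly when a balancing relation called the Minkowski condition holds. We show that this condition is not sufficient in general when $\dim Y\geq 3$, with a counterexample for $X=\P^4$. The theorem becomes true once the ample class is allowed to live on a small modification of $Y$, and we give a short proof of it in this form. The main step is to take the leading term of the Pl\"ucker vector of a subsheaf.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Slope stability selects the sheaves from which moduli spaces are built \cite{HuLe}. It is hard to check, so one would like to transport it along geometric operations. For equivariant reflexive sheaves on toric varieties, this has been studied for GIT quotients \cite{CT}, fibrations \cite{NT} and flips \cite{CNT}. This note concerns the main result on quotients, due to Clarke and Tipler \cite[Theorem 1.1]{CT}.

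Let $\alpha$ be a real ample class on a normal projective variety of dimension $n$. The slope of a nonzero torsion-free sheaf $\cE$ is
$$
\mu_\alpha(\cE)=\frac{c_1(\cE)\cdot\alpha^{n-1}}{\rk\cE}.
$$
One calls $\cE$ \emph{semistable} if $\mu_\alpha(\cF)\leq\mu_\alpha(\cE)$ for all coherent $\cF\subset\cE$ with $0<\rk\cF<\rk\cE$, \emph{stable} if these inequalities are strict, and \emph{polystable} if it is a direct sum of stable sheaves of equal slope.

Now let $(X,L)$ be a normal polarized toric variety over $\C$, with torus $T_X=N\otimes_\Z\C^*$. Let $G=N_0\otimes_\Z\C^*$ be the subtorus given by a saturated sublattice $N_0\subset N$. Fix a linearization $\gamma$ of $T_X$ on $L$ which is \emph{generic} for $G$, meaning that the stable and semistable loci of $G$ are equal and nonempty. We set $Y=X/\!\!/G$ and assume $d=\dim Y\geq1$, so that slopes make sense on $Y$. Clarke and Tipler define functors $\fP_\bfi$ from equivariant reflexive sheaves on $Y$ to those on $X$ (see Section \ref{sec:GIT}). These functors \emph{preserve slope stability notions from $(Y,\alpha)$ to $(X,L)$} if, for each of the three notions above, a sheaf satisfies it for $\alpha$ exactly when its image does for $L$.

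By a \emph{small modification} of $Y$ we mean a projective toric variety $Y'$ with the same lattice, whose fan has the same rays. We allow $Y'=Y$. The two varieties agree in codimension one and carry the same equivariant reflexive sheaves, so the $\fP_\bfi$ are also defined on $Y'$. We prove the following.

\begin{theorem}
\label{theo:main}
Let $(X,L)$, $(G,\gamma)$ and $Y$ be as above. The following are equivalent:
\begin{itemize}
\item[i)] For some small modification $Y'$ of $Y$ and some ample class $\alpha\in N^1(Y')_\R$, the functors $\fP_\bfi$ preserve slope stability notions from $(Y',\alpha)$ to $(X,L)$.
\item[ii)] The Minkowski condition holds:
\begin{equation}
\label{eq:MC}
\sum_{\rho\in\Sigma^s}\deg_L(D_\rho)\,u_\rho=0 \mod N_0\otimes_\Z\R.
\end{equation}
\end{itemize}
In that case $Y'$ is unique, and $\alpha$ is unique up to scale.
\end{theorem}

Here $u_\rho$ and $D_\rho$ are the primitive generator and the divisor of a ray $\rho$ in the fan of $X$, and $\Sigma^s$ is the set of rays for which $D_\rho$ meets the stable locus.

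The statement in \cite{CT} is Theorem \ref{theo:main} with $Y'=Y$ imposed. Its implication i) $\Rightarrow$ ii) and its uniqueness assertion are thus contained in Theorem \ref{theo:main}. So is its implication ii) $\Rightarrow$ i) whenever $Y$ has no other small modification, for instance if $d\leq2$ or if the fan of $Y$ has $d+1$ rays. We do not prove that implication in general, because it is false.

\begin{proposition}
\label{prop:counterexample}
There is a generically linearized subtorus $G\simeq\C^*$ for $(\P^4,\cO(2))$ which satisfies \eqref{eq:MC}, and such that for every ample class on $Y=\P^4/\!\!/G$, none of the three stability notions is preserved.
\end{proposition}

In fact, for simplicial $Y$ the statement of \cite{CT} holds for all presentations of $Y$ as a quotient if and only if $Y$ has no other small modification. This follows from Theorem \ref{theo:main} and the next result.

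\begin{proposition}
\label{prop:sharp}
Let $Y'$ be a small modification of a simplicial projective toric variety $Y$. Then $Y$ is a generic quotient $X/\!\!/G$ satisfying \eqref{eq:MC} for which the modification given by Theorem \ref{theo:main} is $Y'$.
\end{proposition}

The gap is in the proof of \cite[Theorem 4.7]{CT}. There $\alpha$ is obtained from Minkowski's theorem, which prescribes the facet normals and facet volumes of a polytope but not its normal fan. This phenomenon is familiar from the work of Lehmann and Xiao \cite{LX16,LX19}, who use Minkowski's theorem to write movable curve classes on toric varieties as positive products of big and movable divisors.

Our proof follows the outline of \cite{CT}, from which we take the comparison of slopes, the test on sums of two rank one sheaves and the use of Minkowski's theorem. The simplification lies in the theory of sheaves. The argument of \cite{CT} rests on a formula for the determinant of an equivariant sheaf, on the classification of saturated equivariant subsheaves, and on Kool's theorem that stability can be tested on equivariant subsheaves \cite[Proposition 4.13]{Koo}. The last is proved with Harder--Narasimhan filtrations and socles, in \cite{Koo} as in \cite{BDGP}. We replace these three inputs by one computation, Lemma \ref{lem:leading}. It reads the degree of an arbitrary subsheaf from its Pl\"ucker vector, and shows that the degree does not drop when only the leading term is kept. This is the classical idea of a Gr\"obner degeneration, but no family of sheaves has to be constructed. We also treat polystability, which needs an argument because stable summands need not be equivariant.

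Besides textbook facts on toric varieties and reflexive sheaves, we quote only the descriptions of equivariant sheaves and of toric quotients, which are needed to define $\fP_\bfi$, and the Brunn--Minkowski inequality with its equality case.

\begin{remark}
The application to weighted projective quotients in \cite{CT} is unaffected, as their fans have $d+1$ rays. The deduction of \cite[Corollary 1.4]{CT}, on projective bundles, remains valid over a base with no other small modification. We make no claim about it over other bases.
\end{remark}

Section \ref{sec:sheaves} reduces the three stability notions to linear algebra. Section \ref{sec:slopes} recalls the functors $\fP_\bfi$ and proves Theorem \ref{theo:main}. Propositions \ref{prop:counterexample} and \ref{prop:sharp} are proved in Section \ref{sec:examples}.

\section{Equivariant reflexive sheaves and their slopes}
\label{sec:sheaves}

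In this section $Z$ is any projective toric variety of dimension $n\geq1$, with fan $\Sigma$, lattice $N$ and dual lattice $M$. We write $\Sigma(1)$ for the set of rays and $U_\sigma$ for the affine chart of a cone $\sigma$.

\subsection{Degrees and polytopes}
\label{sec:polytopes}
Our references for the facts below are \cite[Chapters 4, 6]{CLS} and \cite[Section 5.3]{Ful}.

\begin{definition}
A \emph{degree function} on $Z$ is a homomorphism $\delta:\Cl(Z)\to\R$ which is positive on nonzero effective divisors. We set $\delta(\cF)=\delta(c_1(\cF))$, and define the three stability notions with the slope $\mu_\delta(\cF)=\delta(\cF)/\rk\cF$.
\end{definition}

An ample class $\alpha$ gives the degree function $\deg_\alpha(D)=D\cdot\alpha^{n-1}$. The group $\Cl(Z)$ is generated by the $D_\rho$, with relations $\mathrm{div}(\chi^m)=\sum_\rho\langle m,u_\rho\rangle D_\rho$, and every effective divisor is equivalent to an invariant effective one. Hence a degree function is the same as a family of positive numbers $\delta(D_\rho)$ with
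\begin{equation}
\label{eq:balance}
\sum_{\rho\in\Sigma(1)}\delta(D_\rho)\,u_\rho=0.
\end{equation}

For $a\in\R^{\Sigma(1)}$, put
$$
P_a=\{m\in M_\R:\langle m,u_\rho\rangle\geq-a_\rho\text{ for all }\rho\},
$$
and let $F_\rho\subset P_a$ be the face on which the inequality indexed by $\rho$ is an equality. Let $\latvol(F_\rho)$ be its $(n-1)$-volume, normalized by the lattice $M\cap u_\rho^\perp$. The ample classes are the classes $\alpha=[\sum a_\rho D_\rho]$ for which $P_a$ has normal fan $\Sigma$. Translating $P_a$ does not change $\alpha$, and
\begin{equation}
\label{eq:volume}
\deg_\alpha(D_\rho)=(n-1)!\,\latvol(F_\rho).
\end{equation}
These facts pass from rational to real classes by convexity and continuity, because the $a$ giving a fixed normal fan form a cone defined by rational linear equations and strict inequalities. For the same reason, the normal fan of any polytope with rational facet normals defines a projective toric variety.

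\subsection{Families of filtrations}
\label{sec:filtrations}
By Klyachko and Perling \cite{Kl,Per}, an equivariant reflexive sheaf $\cE$ on $Z$ is given by a finite dimensional vector space $E$ and, for each ray $\rho$, an increasing filtration $(E^\rho(i))_{i\in\Z}$ running from $0$ to $E$. It is the subsheaf of $E\otimes\C(Z)$ with
\begin{equation}
\label{eq:sections}
\Gamma(U_\sigma,\cE)=\bigoplus_{m\in M}\ \bigcap_{\rho\subset\sigma}E^\rho(\langle m,u_\rho\rangle)\otimes\chi^m.
\end{equation}
For a subspace $W\subset E$, the filtrations $W\cap E^\rho(i)$ define the saturated subsheaf $\cE_W=\cE\cap(W\otimes\C(Z))$. We say that $W$ is \emph{split} if it is the image of a projector of $E$ preserving all the filtrations.

Fix a ray $\rho$. Choose a basis $(e_j)$ of $E$ and integers $\lambda_j$, the \emph{jumps}, such that $E^\rho(i)$ is spanned by the $e_j$ with $\lambda_j\leq i$. If $t$ is a character vanishing to order one along $D_\rho$, then by \eqref{eq:sections} the $t^{\lambda_j}e_j$ form a frame of $\cE$ on $U_\rho$. So $\Lambda^k\cE$ has the frame $(t^{\lambda_J}e_J)_{|J|=k}$, where $e_J=\bigwedge_{j\in J}e_j$ and $\lambda_J=\sum_{j\in J}\lambda_j$. A nonzero constant section $\omega=\sum\omega_Je_J\in\Lambda^kE$ therefore has order $-h_\rho(\omega)$ along $D_\rho$, where
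\begin{equation}
\label{eq:h}
h_\rho(\omega)=\max\{\lambda_J:\omega_J\neq0\}.
\end{equation}
When $\omega$ spans $\Lambda^kW$ for a $k$-dimensional subspace $W$, we write $h_\rho(W)$ for this number.

\begin{lemma}
\label{lem:leading}
Let $\delta$ be a degree function on $Z$. For each nonzero subspace $W\subset E$,
\begin{equation}
\label{eq:degW}
\delta(\cE_W)=-\sum_\rho\delta(D_\rho)\,h_\rho(W).
\end{equation}
For each nonzero coherent subsheaf $\cF\subset\cE$, equivariant or not, there is a subspace $W$ with $\dim W=\rk\cF$ and $\delta(\cF)\leq\delta(\cE_W)$.
\end{lemma}

\begin{proof}
Saturating $\cF$ adds an effective divisor to $c_1(\cF)$, so we may assume that $\cF$ is saturated, of rank $k$. The generic fibre of $\Lambda^k\cF$ is a line in $\Lambda^kE\otimes\C(Z)$. Since $\C[M]$ is factorial, this line has a generator
$$
s=\sum_m s_m\chi^m,\qquad s_m\in\Lambda^kE,
$$
whose coordinates are Laurent polynomials without common factor.

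Over the local ring of a prime divisor $D$, the sheaf $\cF$ is a direct summand of $\cE$. So $s$ has the same order along $D$ in $\det\cF$ as in $\Lambda^k\cE$. This order is zero if $D$ meets the torus. Along $D_\rho$, the order of a Laurent polynomial is the least order of its monomials. Writing $s$ in the frame $(t^{\lambda_J}e_J)$, we get
\begin{equation}
\label{eq:degF}
\delta(\cF)=\sum_\rho\delta(D_\rho)\min_{m\,:\,s_m\neq0}\bigl(\langle m,u_\rho\rangle-h_\rho(s_m)\bigr).
\end{equation}
For $\cF=\cE_W$ we can take $s$ constant, which gives \eqref{eq:degW}.

In general, let $m$ be the largest exponent of $s$ for a lexicographic order on $M$. Each Pl\"ucker quadric $q$ vanishes at $s$, and $q(s_m)$ is the coefficient of $\chi^{2m}$ in $q(s)$. Thus $s_m$ spans $\Lambda^kW$ for some $k$-dimensional subspace $W$. By \eqref{eq:degF}, \eqref{eq:balance} and \eqref{eq:degW},
\[
\delta(\cF)\leq\sum_\rho\delta(D_\rho)\bigl(\langle m,u_\rho\rangle-h_\rho(W)\bigr)=\delta(\cE_W).\qedhere
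\]
\end{proof}

\begin{proposition}
\label{prop:criterion}
Let $\delta$ be a degree function on $Z$, and let $\mu=\mu_\delta(\cE)$.
\begin{itemize}
\item[i)] $\cE$ is semistable (resp.\ stable) if and only if $\mu_\delta(\cE_W)\leq\mu$ (resp.\ $<\mu$) for all $0\neq W\subsetneq E$.
\item[ii)] $\cE$ is polystable if and only if it is semistable and every $W\neq0$ with $\mu_\delta(\cE_W)=\mu$ is split.
\end{itemize}
\end{proposition}

\begin{proof}
Point i) is immediate from Lemma \ref{lem:leading}. If the condition in ii) holds and $\cE$ is not stable, then i) gives a proper split subspace $W$ of slope $\mu$, and so a decomposition $\cE=\cE_W\oplus\cE_{W'}$. Both summands have slope $\mu$ and inherit the condition, by restriction of projectors. By induction on the rank, $\cE$ is polystable.

Conversely, let $\cE=\bigoplus_j\cS_j$ with each $\cS_j$ stable of slope $\mu$. The partial sums $\cS_J=\bigoplus_{j\in J}\cS_j$, including $\cE$, are reflexive and semistable. Suppose that $\mu_\delta(\cE_W)=\mu$, and take $J$ minimal such that the projection $f:\cE\to\cS_J$ is injective on $\cE_W$. For $j\in J$, the kernel $\cK_j$ of $\cE_W\to\cS_{J\setminus\{j\}}$ is nonzero. Its slope is at least $\mu$, since the image is zero or has slope at most $\mu$. As $f$ embeds $\cK_j$ in the stable sheaf $\cS_j$, their ranks agree. Hence $f|_{\cE_W}$ is an injection between reflexive sheaves of the same rank and degree. The divisor of its determinant is effective of degree zero, so it is zero. Thus $f|_{\cE_W}$ is an isomorphism in codimension one, and by reflexivity everywhere.

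On the torus, write the retraction $(f|_{\cE_W})^{-1}f:\cE\to\cE_W$ as $\sum_mp_m\chi^m$, with $p_m:E\to W$ linear. Then $p_0$ is the identity on $W$. It preserves the filtrations because the modules \eqref{eq:sections} are $M$-graded. So $W$ is split.
\end{proof}

\section{Slopes under pullback and the Minkowski condition}
\label{sec:slopes}

We return to $(X,L)$, $(G,\gamma)$ and $Y$ as in the introduction. Objects on $Y$ or on its small modifications carry a check.

\subsection{Toric GIT and the pullback functors}
\label{sec:GIT}
Let $P\subset M_\R$ be the polytope of $(L,\gamma)$, let $U\subset M_\R$ be the annihilator of $N_0$, and let $\pi:N\to N_Y=N/N_0$ be the projection. By \cite[Proposition 3.2, Lemma 3.3]{Tha}, $Y$ is the toric variety with lattice $N_Y$ and polytope $P\cap U$. Moreover, the orbit of a face $Q$ of $P$ is semistable if and only if $U$ meets $Q$, and stable if and only if $U$ meets the relative interior of $Q$ transversally.

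By genericity, $Q\mapsto Q\cap U$ is then a bijection from the faces meeting $U$ to the faces of $P\cap U$, and it preserves codimension. So the invariant prime divisors $\check D_\rho$ of $Y$ and their primitive normals $\check u_\rho$ are indexed by $\Sigma^s$, and $\pi(u_\rho)=b_\rho\check u_\rho$ for positive integers $b_\rho$. In terms of the positive integers
$$
w_\rho=b_\rho\deg_L(D_\rho),
$$
condition \eqref{eq:MC} reads
\begin{equation}
\label{eq:MC2}
\sum_{\rho\in\Sigma^s}w_\rho\,\check u_\rho=0.
\end{equation}

\begin{definition}[{\cite[Section 3.3]{CT}}]
Let $\bfi=(i_\rho)_{\rho\notin\Sigma^s}$ be a family of integers, and let $\check\cE$ be given by filtrations $\check E^\rho$ of a space $E$. Then $\fP_\bfi(\check\cE)$ is given by the same space $E$, with
$$
E^\rho(i)=\check E^\rho(\lfloor i/b_\rho\rfloor)\quad\text{for }\rho\in\Sigma^s.
$$
For $\rho\notin\Sigma^s$, one sets $E^\rho(i)=0$ if $i<i_\rho$ and $E^\rho(i)=E$ otherwise. On morphisms, which are linear maps preserving the filtrations, $\fP_\bfi$ is the identity.
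\end{definition}

Let $\cE=\fP_\bfi(\check\cE)$. The same subspaces occur in the filtrations of $\cE$ and of $\check\cE$, so the two sheaves have the same split subspaces. For $\rho\in\Sigma^s$ the jumps are multiplied by $b_\rho$, and for the other rays they all equal $i_\rho$. By \eqref{eq:h}, $h_\rho(W)$ is $b_\rho\check h_\rho(W)$ in the first case and $i_\rho\dim W$ in the second. Formula \eqref{eq:degW} becomes
\begin{equation}
\label{eq:compare}
\mu_L(\cE_W)=-\frac1{\dim W}\sum_{\rho\in\Sigma^s}w_\rho\check h_\rho(W)-C_\bfi,\qquad C_\bfi=\sum_{\rho\notin\Sigma^s}i_\rho\deg_L(D_\rho).
\end{equation}

\subsection{Comparison of the stability notions}
The following criterion underlies \cite[Section 4.2]{CT}. An analogue for flips is \cite[Theorem 1.2]{CNT}.

\begin{proposition}
\label{prop:compare}
Let $\delta$ be a degree function on a small modification $Y'$ of $Y$, and fix $\bfi$. Then $\fP_\bfi$ preserves slope stability notions from $(Y',\delta)$ to $(X,L)$ if and only if there is $c>0$ with $\delta(\check D_\rho)=c\,w_\rho$ for all $\rho\in\Sigma^s$.
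\end{proposition}

\begin{proof}
If there is such a $c$, then \eqref{eq:degW} and \eqref{eq:compare} give $\mu_\delta(\check\cE_W)=c\,(\mu_L(\cE_W)+C_\bfi)$ for all $W\neq0$. As the split subspaces also agree, the conditions of Proposition \ref{prop:criterion} are the same for $\check\cE$ and $\cE$.

Conversely, let $\rho,\tau\in\Sigma^s$ and $\check\cE=\cO(w_\tau\check D_\rho)\oplus\cO(w_\rho\check D_\tau)$. The sheaf $\cO(k\check D_\rho)$ has jump $-k$ at $\rho$ and $0$ at the other rays. By \eqref{eq:compare}, both summands of $\fP_\bfi(\check\cE)$ have slope $w_\rho w_\tau-C_\bfi$, so this sheaf is semistable. Then $\check\cE$ is semistable too, which forces $w_\tau\delta(\check D_\rho)=w_\rho\delta(\check D_\tau)$.
\end{proof}

\begin{remark}
Comparing \eqref{eq:balance} with \eqref{eq:MC2}, we already have a version of the theorem on $Y$ itself, with no convex geometry. The Minkowski condition holds if and only if the $\fP_\bfi$ preserve slope stability notions for some degree function on $Y$, which is then unique up to scale. For simplicial $Y$, this is stability with respect to a movable curve class, as in \cite{GKP}.
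\end{remark}

To pass to ample classes we need Minkowski's theorem \cite[Sections 8.1, 8.2]{Sch}. We recall its classical variational proof.

\begin{proposition}[Minkowski]
\label{prop:Minkowski}
Let $(\check u_\rho)$ be finitely many distinct primitive vectors of $N_Y$ spanning $N_Y\otimes_\Z\R$, and let $w_\rho>0$ satisfy $\sum w_\rho\check u_\rho=0$. Up to translation and dilation, there is a unique $d$-dimensional polytope in $U$ whose inward facet normals are the $\check u_\rho$ and whose facets have lattice volumes proportional to the $w_\rho$.
\end{proposition}

\begin{proof}
Define $P_a\subset U$ from the $\check u_\rho$ as in Section \ref{sec:polytopes}, and put $v(a)=\vol(P_a)$ and $\ell(a)=\sum w_\rho a_\rho$. The hypotheses imply that $P_a$ is bounded and that $\ell$ is unchanged when $P_a$ is translated. A nonempty $P_a$ has a translate containing $0$, that is, with $a\geq0$. The set $\{a\geq0,\ \ell=1\}$ is compact, so $v$ attains a positive maximum on $\{\ell=1\}$.

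Where $v>0$, the function $v$ is $C^1$ with $\partial v/\partial a_\rho=\latvol(F_\rho)$, and these derivatives are not all zero. By Lagrange's rule, the polytopes we seek, scaled so that $\ell=1$, are the critical points of $v$ on $\{\ell=1,\ v>0\}$. This proves existence. Since $P_{(1-t)a+ta'}\supset(1-t)P_a+tP_{a'}$, the Brunn--Minkowski inequality shows that this set is convex and that $v^{1/d}$ is concave on it. So all critical points are maxima. Two maxima give equality in the Brunn--Minkowski inequality, and are therefore homothetic \cite[Theorem 7.1.1]{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:compare}, a pair $(Y',\alpha)$ satisfies i) if and only if the degrees $\deg_\alpha(\check D_\rho)$ are proportional to the $w_\rho$. If there is such a pair, then \eqref{eq:balance} on $Y'$ gives \eqref{eq:MC2}, which is ii).

Assume ii). By Section \ref{sec:polytopes}, the pairs $(Y',\alpha)$ arise from the polytopes with inward facet normals $\check u_\rho$, the fan of $Y'$ being the normal fan. By \eqref{eq:volume}, a pair satisfies i) exactly when the lattice volumes of the facets are proportional to the $w_\rho$. Proposition \ref{prop:Minkowski} provides such a polytope, unique up to translation and dilation. So the pair exists, $Y'$ is unique, and $\alpha$ is unique up to scale.
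\end{proof}

In particular, a suitable ample class exists on $Y$ itself if and only if \eqref{eq:MC} holds and the normal fan of this polytope is the fan of $Y$.

\section{Counterexamples}
\label{sec:examples}

We now show that the small modification cannot be removed from Theorem \ref{theo:main}.

\subsection{A quotient of $\P^4$}

\begin{proof}[Proof of Proposition \ref{prop:counterexample}]
Let $u_1,\dots,u_4$ be the standard basis of $N=\Z^4$, and let $u_0=-(u_1+\dots+u_4)$. Take $N_0=\Z\cdot(1,1,-1,-1)$, and linearize $L=\cO_{\P^4}(2)$ by the lattice simplex
$$
P=\{m\in\R^4:\ m_1\geq-1,\quad m_2,m_3,m_4\geq0,\quad m_1+m_2+m_3+m_4\leq1\}.
$$
The hyperplane $U$ is the kernel of $m_1+m_2-m_3-m_4$, and this form takes the values $-1,1,1,-3,-3$ at the vertices of $P$. No vertex lies on $U$, so the linearization is generic. Each facet has vertices on both sides of $U$, so all five rays lie in $\Sigma^s$, and there is a single functor $\fP$. As $\deg_L(D_j)=8$ for all $j$ and $\sum u_j=0$, condition \eqref{eq:MC} holds.

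The functions $(x,y,z)=(m_2,m_3,m_4)$ are lattice coordinates on $U$. In them $P\cap U=Q_{1/2,1}$, where
$$
Q_{s,t}=\{y\geq0,\quad z\geq0,\quad y+z\leq s,\quad 0\leq x\leq t+y+z\}.
$$
The divisors $\check D_0,\dots,\check D_4$ correspond, in this order, to the facets
$$
y+z=s,\qquad x=t+y+z,\qquad x=0,\qquad y=0,\qquad z=0,
$$
and $(b_0,\dots,b_4)=(2,1,1,1,1)$.

Let $\alpha$ be any ample class on $Y$. In its polytope, as in $Q_{1/2,1}$, the facets $2,3,4$ share a vertex and the facets $3,4$ share an edge. After moving this vertex to the origin, the polytope is $Q_{s,t}$ with $s>0$. Moreover $t>0$, since $t$ is the length of that edge. By \eqref{eq:volume},
$$
\deg_\alpha(\check D_1)=\deg_\alpha(\check D_2)=s^2,\qquad \deg_\alpha(\check D_3)=s^2+2st>s^2.
$$
So $\cO(\check D_2)\oplus\cO(\check D_3)$ is not semistable for $\alpha$. Its image under $\fP$ is $\cO(D_2)\oplus\cO(D_3)\simeq\cO_{\P^4}(1)^{\oplus2}$, which is polystable. Thus neither semistability nor polystability is preserved.

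For stability, take three distinct lines $W_1,W_2,W_3$ in $E=\C^2$, and put $(k_1,k_2,k_3)=(k,k,2k-1)$ with $k\geq1$. For $j=1,2,3$, let $\check E^j(i)$ be $0$ for $i<-k_j$, $W_j$ for $-k_j\leq i<0$, and $E$ for $i\geq0$. Let the other two filtrations have both jumps equal to $0$. By \eqref{eq:degW} and Proposition \ref{prop:criterion}, the resulting sheaf is stable exactly when each of the three numbers $k_j\deg_\alpha(\check D_j)$ is less than the sum of the other two. This fails once $2(2k-1)t\geq s$. For its image under $\fP$ the three numbers are $8k$, $8k$ and $8(2k-1)$, so the image is stable for every $k$.
\end{proof}

\begin{remark}
Here $(w_0,\dots,w_4)=(16,8,8,8,8)$, and Minkowski's polytope is the pyramid $Q_{s,0}$. So $Y'$ is the quadric cone over $\P^1\times\P^1$, and $Y$ is one of its two small resolutions. That this smooth threefold has movable curve classes which are not squares of nef classes is known, see \cite{LX16}.
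\end{remark}

\subsection{Every small modification occurs}
We use the classical presentation of a polytope as a section of a simplex.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $R$ be the common set of rays of $Y$ and $Y'$. Put $c_\rho=\deg_A(\check D_\rho)$ for an ample line bundle $A$ on $Y'$. Let $V=\Q^R/\Q\cdot(c_\rho)$, and let $u_\rho\in V$ be the images of the standard basis vectors. By \eqref{eq:balance}, $u_\rho\mapsto\check u_\rho$ defines a surjection $\pi:V\to N_Y\otimes_\Z\Q$. Let $N\subset V$ be the lattice generated by the $u_\rho$ and by lifts of a basis of $N_Y$. Then $N_0=N\cap\ker\pi$ is saturated and $N/N_0=N_Y$. Each $u_\rho$ is primitive because $\check u_\rho$ is.

Choose an ample divisor $\sum a_\rho\check D_\rho$ on $Y$ with all $a_\rho>0$. The only linear relation among the $u_\rho$ is $\sum c_\rho u_\rho=0$, so the inequalities $\langle m,u_\rho\rangle\geq-a_\rho$ define a simplex $P$. After multiplying $a$ by an integer, $P$ is a lattice simplex. It defines $(X,L,\gamma)$, and $P\cap U$ is the polytope of the chosen divisor, so $X/\!\!/G=Y$.

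Suppose that the face of $P$ given by the equalities indexed by $I\subset R$ meets $U$. Then the $\check u_\rho$, $\rho\in I$, lie in a cone of the fan of $Y$. This fan is simplicial, so they are linearly independent and themselves span one of its cones. Hence $U$ meets that face transversally and in its relative interior. The linearization is therefore generic, all rays lie in $\Sigma^s$, and $b_\rho=1$. Finally, \eqref{eq:balance} on $X$ gives \eqref{eq:MC}, and shows that the $w_\rho=\deg_L(D_\rho)$ are proportional to the $c_\rho$. By Proposition \ref{prop:compare}, the pair given by Theorem \ref{theo:main} is $(Y',A)$.
\end{proof}

Applying this to $Y\times\P^{d-3}$ and $Y'\times\P^{d-3}$, with $Y$ and $Y'$ the threefolds of the previous subsection, gives a counterexample to the statement of \cite{CT} in every dimension $d\geq3$.

\begin{thebibliography}{99}

\bibitem{BDGP} I. Biswas, A. Dey, O. Genc and M. Poddar, \emph{On stability of tangent bundle of toric varieties}, arXiv:1808.08701.

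\bibitem{CNT} A. Clarke, A. Napame and C. Tipler, \emph{Toric sheaves and flips}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 8. Numbering as in arXiv:2309.09267.

\bibitem{CT} A. Clarke and C. Tipler, \emph{Equivariant stable sheaves and toric GIT}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023), 385--416. Numbering as in arXiv:2001.01500.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Ful} W. Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton Univ. Press, 1993.

\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem{HuLe} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

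\bibitem{Kl} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{Koo} M. Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties}, Adv. Math. \textbf{227} (2011), 1700--1755.

\bibitem{LX16} B. Lehmann and J. Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. \textbf{26} (2016), 1135--1189.

\bibitem{LX19} B. Lehmann and J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019), 1243--1279.

\bibitem{NT} A. Napame and C. Tipler, \emph{Toric sheaves, stability and fibrations}, arXiv:2210.04587.

\bibitem{Per} M. Perling, \emph{Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. \textbf{263/264} (2004), 181--197.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

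\bibitem{Tha} M. Thaddeus, \emph{Toric quotients and flips}, in Topology, geometry and field theory, World Scientific, 1994, 193--213.

\end{thebibliography}

\end{document}
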